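# Rough Burgers equations with multiplicative noise: a short proof by Itô's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Weber proved global existence and uniqueness for vector-valued Burgers-type equations driven by multiplicative space-time white noise. We give a short proof of their theorem, and of their stability theorem for mollified noise. A chain rule identity reduces the nonlinearity to one antisymmetric quadratic expression in the stochastic convolution. Its Itô correction vanishes, so it can be estimated using only the supremum norm of the noise coefficient. The proof needs this coefficient to be bounded and Lipschitz, rather than of class $C^2_b$.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\partial=\partial_x$. Let $W$ be a cylindrical Wiener process on $L^2(\mathbb T;\mathbb R^n)$, for a filtration satisfying the usual conditions. We consider

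$$du=[\partial^2u+g(u)\,\partial u]\,dt+\theta(u)\,dW,\qquad u(0)=u_0, \tag{1}$$

with $g,\theta:\mathbb R^n\to\mathbb R^{n\times n}$. Solutions have spatial Hölder regularity just below $1/2$. Unless $g$ is a gradient, the product $g(u)\partial u$ has no classical meaning.

### Known results

Hairer [H11] solved the additive case by interpreting the product as a spatial rough integral. Hairer and Weber [HW] proved global existence and uniqueness for (1) when $g\in C^3_b$, $\theta\in C^2_b$, $u_0\in C^\beta$ and $1/3<\alpha<\beta<1/2$, where $\alpha$ is the regularity of the solution class. They also proved stability under mollification of the noise. One step was corrected in [HWe], using [HMW, Lemma 3.6]. Hairer, Maas and Weber [HMW, §2] outline a variant of the local construction, with a single fixed point in a space of random controlled paths.

These are the simplest proofs for (1) that I know. The treatments of this equation in [GIP15] and [LG] concern additive noise. Regularity structures [H14, HP] give a local theory for more general equations, with much more machinery. The recent global result of Sauer and Steele [SS] uses that theory and a comparison principle, and concerns scalar equations.

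### Statement

Fix $T>0$. Let $P_r=e^{r\partial^2}$ be the heat semigroup, with kernel $G_r$. Write $\|\cdot\|_\gamma$ for the norm of $C^\gamma(\mathbb T)$, $0<\gamma<1$, and $\mathcal C^\gamma_t$ for the parabolic Hölder space $C^{\gamma/2,\gamma}([0,t]\times\mathbb T)$. Let $\mathcal B$ be the Banach space of distributions with

$$\|f\|_{\mathcal B}=\sup_{0<r\le1}r^{3/8}\|P_rf\|_\infty<\infty .$$

Put

$$U(t)=P_tu_0,\qquad IF(t)=\int_0^tP_{t-s}F(s)\,ds,\qquad Z^\sigma(t)=\int_0^tP_{t-s}\,\sigma(s)\,dW(s).$$

Integrals of distributions are understood after testing against smooth functions. Define

$$N(f)=\lim_{r\downarrow0}\,g(P_rf)\,\partial P_rf$$

whenever the limit exists in $\mathcal B$. A **solution** of (1) is an adapted process $u$ with paths in $\mathcal C^\alpha_T$ such that, almost surely, $N(u(t))$ exists for almost every $t$, belongs to $L^1(0,T;\mathcal B)$, and

$$u=U+IN(u)+Z^{\theta(u)}.$$

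**Theorem 1.** *Let $1/4<\alpha<1/2$, $u_0\in C^\alpha(\mathbb T)$ and $g\in C^3_b$. Let $\theta$ be bounded and Lipschitz.*

*(a) Equation (1) has a unique solution $u$ on $[0,T]$.*

*(b) If $\alpha>1/3$, then $u$ is also the unique weak, equivalently mild, solution in the sense of Hairer and Weber (recalled in Section 6).*

*(c) Let $\eta$ be a smooth, even, compactly supported probability density, and $\eta_\varepsilon=\varepsilon^{-1}\eta(\cdot/\varepsilon)$ for $0<\varepsilon\le1$. The equation driven by $\eta_\varepsilon*W$ has a unique solution $u_\varepsilon$, for which $N(u_\varepsilon)$ is the ordinary product. As $\varepsilon\to0$, $u_\varepsilon\to u$ in probability in $\mathcal C^\alpha_T$.*

Part (b) is the main theorem of [HW], under weaker assumptions on $\theta$ and $u_0$. Part (c) is their stability theorem.

### What is new

The earlier proofs compare $Z^\sigma$ with a Gaussian rough path inside the fixed point argument. The remainder in that comparison depends on a Hölder norm of $\sigma=\theta(u)$. It must therefore be cut off, estimated in differences, and shown not to explode.

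We instead estimate the area of $Z^\sigma$ directly, in terms of $\|\sigma\|_\infty$ alone (Proposition 4). Since $\theta$ is bounded, all the stochastic a priori bounds are available before the equation is solved. A chain rule identity (Lemma 2) then replaces rough integration. What remains is a deterministic contraction on all of $[0,T]$ and the ordinary Gronwall lemma. There is no truncated equation and no continuation argument.

Sections 2–5 prove (a) using only heat kernel bounds and standard stochastic calculus. Rough paths appear only in Section 6, because (b) is stated in their language. There we quote the two results needed for that statement to make sense: the sewing lemma and the Friz–Victoir construction of Gaussian lifts. No result of [HW] or [HMW] is used.

Several ingredients are borrowed. Subtracting the stochastic convolution is the device of [DD], and the linear growth of the resulting equation is also exploited in [HW]. That only the antisymmetric area needs a probabilistic construction is a basic idea of rough path theory [L, GIP16]. Decompositions along the heat semigroup are used for singular equations in [BB, OW]. The delay scheme in Section 5 goes back to Carathéodory and Tonelli.

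### Elementary estimates

Implicit constants may depend on $n,T,g,\theta,u_0,\eta$ and the exponents. We use the usual smoothing bounds, such as $\|\partial^kP_rf\|_\infty\lesssim r^{(\gamma-k)/2}\|f\|_\gamma$ for $k\ge1$. Together with $\|G_r\|_{H^{1/4}}\lesssim r^{-3/8}$, they give

$$\|\partial f\|_{\mathcal B}\lesssim\|f\|_{1/4},\qquad \|f\|_{\mathcal B}\lesssim\|f\|_{H^{-1/4}}\lesssim\|f\|_{L^2}, \tag{2}$$

and, for $0<t\le T$,

$$t^{3/8}\|P_tf\|_\infty+t^{3/8+\alpha/2}\|P_tf\|_\alpha+t^{7/8}\|P_tf\|_{C^1}\lesssim\|f\|_{\mathcal B}. \tag{3}$$

The squared $H^{1/4}$ norm is equivalent to $\|f\|_{L^2}^2+\iint|f(x)-f(y)|^2|x-y|^{-3/2}dx\,dy$. Since $\alpha>1/4$, multiplication by a $C^\alpha$ function is therefore bounded on $H^{1/4}$. By duality,

$$\|hf\|_{H^{-1/4}}\lesssim\|h\|_\alpha\|f\|_{H^{-1/4}}. \tag{4}$$

## 2. The nonlinearity

For vectors $b,c$ and a matrix $M$, put

$$b\wedge c=b\otimes c-c\otimes b,\qquad (Dg:M)^i=\sum_{j,k}(D_kg^{ij})\,M^{kj}.$$

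For $z:\mathbb T\to\mathbb R^n$, write $z_r=P_rz$ and define

$$Q_r(z)=\partial^2z_r\wedge\partial z_r,\qquad A(z,\bar z)=\int_0^1\|Q_r(z)-Q_r(\bar z)\|_{H^{-1/4}}\,dr,\qquad A(z)=A(z,0).$$

Thus $Q_r(z)\,dr\,dx$ is the element of area swept out by the loop $z$ under the heat flow.

**Lemma 2.** *Let $v\in C^1$, $\|z\|_\alpha\le K$ and $A(z)<\infty$. Then $N(v+z)$ exists, and*

$$\|N(v+z)\|_{\mathcal B}\le C_K\big[1+\|v\|_{C^1}+A(z)(1+\|v\|_\alpha)\big]. \tag{5}$$

*If $(\bar v,\bar z)$ is another such pair and also $\|v\|_\alpha,\|\bar v\|_\alpha\le K$, then*

$$\begin{aligned}\|N(v+z)-N(\bar v+\bar z)\|_{\mathcal B}\le C_K\big[&\|v-\bar v\|_{C^1}+A(z,\bar z)\\&+(1+\|v\|_{C^1}+A(z))(\|v-\bar v\|_\alpha+\|z-\bar z\|_\alpha)\big].\end{aligned} \tag{6}$$

*Proof.* Let $w_r=v+z_r$. The chain rule gives

$$\partial_r[g(w)\partial w]=\partial[g(w)\partial_rw]+Dg(w):(\partial_rw\wedge\partial w).$$

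Since $\partial_rw_r=\partial^2z_r$, for $0<\rho<1$ we obtain

$$g(w_\rho)\partial w_\rho=g(w_1)\partial w_1-\int_\rho^1\Big\{\partial[g(w_r)\partial^2z_r]+Dg(w_r):(\partial^2z_r\wedge\partial v)+Dg(w_r):Q_r(z)\Big\}dr. \tag{7}$$

The boundary term is bounded by $C_K(1+\|v\|_{C^1})$. By (2) and (4), the $\mathcal B$ norms of the three terms in braces are at most $C_K$ times, respectively,

$$(1+\|v\|_\alpha)\,r^{\alpha/2-9/8},\qquad \|v\|_{C^1}\,r^{\alpha/2-1},\qquad (1+\|v\|_\alpha)\|Q_r(z)\|_{H^{-1/4}}.$$

These are integrable on $(0,1)$. So (7) converges in $\mathcal B$ as $\rho\to0$, and the limit obeys (5).

The limit is $N(v+z)$. Indeed, replacing $w_\rho$ by $P_\rho(v+z)$ changes the left side of (7), in supremum norm, by

$$O\big(\rho^{1/2}\rho^{(\alpha-1)/2}+\|P_\rho\partial v-\partial v\|_\infty\big)=o(1).$$

For (6), subtract the two versions of (7) and change one factor at a time. Use the same estimates, together with

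$$\|h(w)-h(\bar w)\|_\alpha\lesssim(1+\|w\|_\alpha+\|\bar w\|_\alpha)\|w-\bar w\|_\alpha,$$

which holds for $h\in C^2_b$ and so for $h=g$ and $h=Dg$. ∎

## 3. The deterministic equation

Fix $a$ with $\max(\alpha,3/7)<a<1/2$, and fix $p>8$ large enough for (12) below. For $Z,\bar Z\in\mathcal C^a_T$, put

$$d_t(Z,\bar Z)=\|Z-\bar Z\|_{\mathcal C^a_t}+\Big(\int_0^tA(Z(s),\bar Z(s))^p\,ds\Big)^{1/p},\qquad [Z]_t=d_t(Z,0).$$

A *driver* is a function $Z$ with $Z(0)=0$ and $[Z]_T<\infty$.

Call $u\in\mathcal C^\alpha_T$ a *$Z$-solution* if $u=U+IF+Z$ for some $F\in L^1(0,T;\mathcal B)$ such that $F(t)=N(u(t))$ for almost every $t$ at which $N(u(t))$ exists. We do not assume that $N(u(t))$ exists. This will give uniqueness in the Hairer–Weber class at no extra cost.

**Proposition 3.** *Every driver $Z$ has exactly one $Z$-solution $u=S(Z)$. For this solution $N(u(t))$ exists for almost every $t$, and*

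$$\sup_{0<t\le T}t^{(1-\alpha)/2}\|u(t)-Z(t)\|_{C^1}<\infty. \tag{8}$$

*If $t\le T$ and $[Z]_t,[\bar Z]_t\le K$, then*

$$\|S(Z)\|_{\mathcal C^\alpha_t}\le C_K,\qquad\|S(Z)-S(\bar Z)\|_{\mathcal C^\alpha_t}\le C_K\,d_t(Z,\bar Z). \tag{9}$$

*Proof. Step 1: regularity.* Let $u$ be a $Z$-solution. In this step constants may depend on $u$ and $Z$. Put $f(t)=\|u(t)-Z(t)\|_{C^1}\in[0,\infty]$ and $k(t)=t^{-7/8}$. By (3), for every $t>0$,

$$f(t)\lesssim t^{(\alpha-1)/2}+(k*\|F\|_{\mathcal B})(t).$$

Hence $f\in L^1$, and Lemma 2 applies at almost every time. It shows that $N(u)$ exists and that $\|F\|_{\mathcal B}\lesssim1+f+A(Z)$. Since $p>8$, the function $k*(1+A(Z))$ is bounded. Therefore

$$f(t)\lesssim t^{(\alpha-1)/2}+(k*f)(t).$$

The eightfold convolution of $k$ is a constant. Iterating the last inequality gives $f(t)\lesssim t^{(\alpha-1)/2}+\|f\|_{L^1}$, which is (8).

*Step 2: contraction.* Let $V$ be the Banach space of continuous functions on $[0,T]\times\mathbb T$ for which the equivalent norms

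$$\|v\|_{(\lambda)}=\sup_te^{-\lambda t}\|v(t)\|_\alpha+\|e^{-\lambda t}v\|_{L^{8/3}(0,T;C^1)},\qquad\lambda\ge0,$$

are finite. As $\alpha>1/4$, we have $t^{(\alpha-1)/2}\in L^{8/3}$. So $U\in V$, and $u-Z\in V$ for every $Z$-solution $u$.

We also have $t^{-3/8-\alpha/2}\in L^{8/5}$ and $t^{-7/8}\in L^1$. Thus (3) and the inequalities of Hölder and Young give

$$\|IF\|_{(\lambda)}\le c(\lambda)\|e^{-\lambda t}F\|_{L^{8/3}(\mathcal B)},\qquad \|IF\|_{\mathcal C^\alpha_T}\lesssim\|F\|_{L^{8/3}(\mathcal B)}, \tag{10}$$

where $c(\lambda)\to0$ as $\lambda\to\infty$. For the time regularity in the second bound, write

$$IF(t+h)-IF(t)=(P_h-1)IF(t)+\int_t^{t+h}P_{t+h-s}F(s)\,ds.$$

The two terms are of order $h^{\alpha/2}$ and $h^{1/4}$ in supremum norm.

The $Z$-solutions are therefore exactly the functions $v+Z$, where $v\in V$ is a fixed point of $\Gamma_Zv=U+IN(v+Z)$. Suppose $[Z]_T,[\bar Z]_T\le K$. By (5) and (10), for some $\lambda=\lambda(K)$,

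$$\|\Gamma_Zv\|_{(\lambda)}\le\|U\|_{(0)}+\tfrac12(1+\|v\|_{(\lambda)}).$$

So $\Gamma_Z$ preserves the closed ball $\{\|v\|_{(\lambda)}\le2\|U\|_{(0)}+1\}$. On any bounded subset of $V$, (6) and (10) give, for sufficiently large $\mu$,

$$\|\Gamma_Zv-\Gamma_{\bar Z}\bar v\|_{(\mu)}\le\tfrac12\|v-\bar v\|_{(\mu)}+d_T(Z,\bar Z). \tag{11}$$

Hence there is a fixed point in the ball, and it is unique in $V$. By (11) the fixed points satisfy $\|v-\bar v\|_{(0)}\le C_Kd_T(Z,\bar Z)$. Now (5), (6) and the second bound in (10) give (9) for $t=T$. The same argument works on $[0,t]$ with the same constants. ∎

The fixed point is the limit of the Picard iterates started at $U$. In particular, $S(Z)$ is adapted whenever $Z$ is.

## 4. The area of a stochastic convolution

We first recall a standard bound. For any $a<1/2$, all sufficiently large $p$, and bounded predictable $\sigma$,

$$\mathbb E\|Z^\sigma\|_{\mathcal C^a_T}^p\lesssim\mathbb E\int_0^T\|\sigma(s)\|_\infty^p\,ds. \tag{12}$$

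To see this, take $b\in(a,1/2)$. Parseval's identity gives

$$\|G_{s+h}(y-\cdot)-G_s(x-\cdot)\|_{L^2}^2+\mathbf 1_{s\le h}\|G_s\|_{L^2}^2\lesssim(\sqrt h+|x-y|)^{2b}s^{-1/2-b}.$$

By the Burkholder–Davis–Gundy (BDG) and Hölder inequalities, $\mathbb E|Z^\sigma(t+h,y)-Z^\sigma(t,x)|^p$ is then bounded by a multiple of $(\sqrt h+|x-y|)^{bp}$ times the right side of (12). Kolmogorov's criterion gives (12).

Let $\mathcal A$ be the set of adapted, continuous, matrix-valued fields $\sigma$ with $|\sigma|\le\sup|\theta|$. The next proposition is the main point of the paper.

**Proposition 4.** *(i) We have $\sup_{\sigma\in\mathcal A}\mathbb E\big([Z^\sigma]_T^p\big)<\infty$.*

*(ii) Let $\sigma,\bar\sigma\in\mathcal A$, and let $\tau\le T$ be a stopping time with $[Z^\sigma]_\tau,[Z^{\bar\sigma}]_\tau\le K$. Then*

$$\mathbb E\,d_\tau(Z^\sigma,Z^{\bar\sigma})^p\le C_K\,\mathbb E\int_0^\tau\|\sigma(s)-\bar\sigma(s)\|_\infty^p\,ds.$$

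*Proof.* Write $Z=Z^\sigma$ and $\bar Z=Z^{\bar\sigma}$. Fix $t$ and $r\in(0,1]$, and abbreviate $\rho=t+r-s$. The process $M_s=P_\rho Z(s)$, $s\le t$, is a spatially smooth martingale with

$$M_0=0,\qquad dM_s=P_\rho\,\sigma(s)\,dW(s),\qquad M_t=P_rZ(t).$$

Apply Itô's formula to $\partial^2M_s(x)\wedge\partial M_s(x)$. If $\sigma_1,\dots,\sigma_n$ are the columns of $\sigma$, the Itô correction is

$$\int_0^t\!\int_{\mathbb T}\partial^2G_\rho(x-y)\,\partial G_\rho(x-y)\sum_l\sigma_l(s,y)\wedge\sigma_l(s,y)\,dy\,ds=0. \tag{13}$$

Consequently

$$Q_r(Z(t))=\int_0^tL_\rho(Z(s))\,\sigma(s)\,dW(s), \tag{14}$$

where

$$L_\rho(z)\xi=\partial^2P_\rho\xi\wedge\partial P_\rho z+\partial^2P_\rho z\wedge\partial P_\rho\xi.$$

Using $\|\partial^kP_\rho\xi\|_{L^2}\lesssim\rho^{-k/2}\|\xi\|_{L^2}$ and the supremum bounds on $\partial^kP_\rho z$, we get

$$\|L_\rho(z)\|_{L^2\to L^2}\lesssim\rho^{(a-3)/2}\|z\|_a.$$

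The embedding $L^2(\mathbb T)\subset H^{-1}(\mathbb T)$ is Hilbert–Schmidt. So the same bound holds for the Hilbert–Schmidt norm of $L_\rho(z):L^2\to H^{-1}$.

Now let $\tau\le T$ be any stopping time. For a process $Y$ with values in a normed space $E$, write $\|Y\|_{*,E}^p=\mathbb E\int_0^\tau\|Y(t)\|_E^p\,dt$. We omit $E$ for real-valued processes. Put

$$\Delta_r=Q_r(Z)-Q_r(\bar Z),\qquad D=(1+\|Z\|_a+\|\bar Z\|_a)(\|\sigma-\bar\sigma\|_\infty+\|Z-\bar Z\|_a).$$

By (14), $\Delta_r(t)$ is a stochastic integral with integrand $L_\rho(Z)(\sigma-\bar\sigma)+L_\rho(Z-\bar Z)\bar\sigma$. The BDG inequality in $H^{-1}$ yields

$$\mathbb E\,\mathbf 1_{t\le\tau}\|\Delta_r(t)\|_{H^{-1}}^p\lesssim\mathbb E\Big(\int_0^{t\wedge\tau}(t+r-s)^{a-3}D(s)^2\,ds\Big)^{p/2}.$$

Integrating in $t$ and using Young's convolution inequality gives the first of the bounds

$$\|\Delta_r\|_{*,H^{-1}}\lesssim r^{a/2-1}\|D\|_*,\qquad\|\Delta_r\|_{*,L^2}\lesssim r^{a-3/2}\|D\|_*. \tag{15}$$

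The second follows directly from the definition of $Q_r$ and the smoothing bounds. Since $\|f\|_{H^{-1/4}}\le\|f\|_{H^{-1}}^{1/4}\|f\|_{L^2}^{3/4}$, we obtain

$$\|\Delta_r\|_{*,H^{-1/4}}\lesssim r^{(7a-11)/8}\|D\|_*. \tag{16}$$

The exponent exceeds $-1$ because $a>3/7$. Integrating in $r$ gives $\|A(Z,\bar Z)\|_*\lesssim\|D\|_*$.

For (i), take $\bar\sigma=0$ and $\tau=T$, and use (12) with exponent $2p$. For (ii), the first factor of $D$ is bounded by $C_K$ up to time $\tau$, and we apply (12) to $(\sigma-\bar\sigma)\mathbf 1_{[0,\tau]}$. ∎

## 5. Existence and uniqueness: proof of (a)

For $\sigma\in\mathcal A$, the process $Z^\sigma$ is almost surely a driver. Define

$$u^\sigma=S(Z^\sigma),\qquad e(\sigma)=\mathbb E\int_0^T\|\sigma-\theta(u^\sigma)\|_\infty^p\,dt.$$

By Proposition 3, the solutions of (1) are exactly the processes $u^\sigma$ with $e(\sigma)=0$.

**Lemma 5.** *For $\sigma,\bar\sigma\in\mathcal A$ and $K,\zeta>0$,*

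$$\mathbb P\big(\|u^\sigma-u^{\bar\sigma}\|_{\mathcal C^\alpha_T}>\zeta\big)\le\frac CK+\frac{C_K}{\zeta^p}\min\Big\{\mathbb E\int_0^T\|\sigma-\bar\sigma\|_\infty^p\,dt,\ \ e(\sigma)+e(\bar\sigma)\Big\}.$$

*Proof.* The process $[Z^\sigma]_t+[Z^{\bar\sigma}]_t$ starts at zero and is adapted, nondecreasing and left-continuous. Let $\tau$ be the infimum of the times at which it exceeds $K$, capped at $T$. Its value at $\tau$ is at most $K$. By Proposition 4(i), $\mathbb P(\tau<T)\le C/K$.

Put $\phi(t)=\mathbb E\|u^\sigma-u^{\bar\sigma}\|^p_{\mathcal C^\alpha_{t\wedge\tau}}$, which is bounded by (9). By (9), Proposition 4(ii) and the Lipschitz property of $\theta$,

$$\phi(t)\le C_K\,\mathbb E\int_0^{t\wedge\tau}\|\sigma-\bar\sigma\|_\infty^p\,ds\le C_K'\Big(e(\sigma)+e(\bar\sigma)+\int_0^t\phi(s)\,ds\Big).$$

The inequalities of Gronwall and Markov finish the proof. ∎

*Uniqueness* follows by taking $e(\sigma)=e(\bar\sigma)=0$ and letting $K\to\infty$.

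For *existence*, consider the map $\sigma\mapsto\theta\big(u^\sigma((\cdot-1/m)^+)\big)$ on $\mathcal A$. All its outputs agree on $[0,1/m]$. If two inputs agree on $[0,t]$, their outputs agree up to time $t+1/m$. Finitely many iterations therefore produce a fixed point $\sigma^m$, and

$$\|\sigma^m-\theta(u^{\sigma^m})\|_\infty\lesssim\min\big(1,\ m^{-\alpha/2}\|u^{\sigma^m}\|_{\mathcal C^\alpha_T}\big).$$

The norms on the right are bounded in probability, by (9) and Proposition 4(i). Hence $e(\sigma^m)\to0$.

By Lemma 5, $u^{\sigma^m}$ is Cauchy in probability in $\mathcal C^\alpha_T$. Let $u$ be its limit and $\sigma=\theta(u)\in\mathcal A$. Bounded convergence gives $\mathbb E\int_0^T\|\sigma^m-\sigma\|_\infty^p\,dt\to0$. By Lemma 5 again, $u^{\sigma^m}\to u^\sigma$. Thus $u=u^\sigma$ and $e(\sigma)=0$. This proves (a). ∎

## 6. The Hairer–Weber formulation: proof of (b)

Let $\alpha>1/3$, and write $\delta f(x,y)=f(y)-f(x)$.

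### The definition

It rests on two standard results.

**Sewing lemma** ([G]; [FH, Lemma 4.2]). Let $\Xi$ be continuous and satisfy $|\Xi(x,z)-\Xi(x,y)-\Xi(y,z)|\le M|z-x|^{3\alpha}$ for $x\le y\le z$ in a subinterval of $[0,1]$. Then there is a function $\Phi$ with $|\delta\Phi(x,y)-\Xi(x,y)|\lesssim M|y-x|^{3\alpha}$. In particular, the sums $\sum\Xi(x_i,x_{i+1})$ over partitions of mesh $h$ converge, with error $O(Mh^{3\alpha-1})$.

**Gaussian lifts** ([FV, Theorems 35 and 37]; [FH, Chapter 10]). Let $(Y,\bar Y)$ be a continuous centred Gaussian process on $[0,1]$ with independent coordinate pairs $(Y^i,\bar Y^i)$. Suppose its covariance has two-dimensional $1$-variation at most $M|y-x|$ on every square $[x,y]^2$. Then $Y$ and $\bar Y$ have canonical $\alpha$-Hölder rough path lifts, which are the classical ones for smooth paths. For some $\kappa>0$ and every $q<\infty$, the distance between the lifts has $L^q$ norm at most $C_{M,q}\sup_x(\mathbb E|Y(x)-\bar Y(x)|^2)^\kappa$.

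Let $X=Z^{\mathrm{Id}}$, and apply this to $P_rX(t)$ and $P_{r'}X(t')$. Coordinatewise, their covariance is a function of $x-y$ with second derivative

$$\tfrac12\big(G_{r+r'+t+t'}-G_{r+r'+|t-t'|}\big),$$

where $G_0$ is the Dirac mass. This measure has total variation at most $1$, so the hypothesis holds uniformly. By (12) and Kolmogorov's criterion, the lifts $(X_r(t),\mathbb X_r(t))$ of $P_rX(t)$ are almost surely continuous in $(t,r)\in[0,T]\times[0,1]$, in the rough path metric. The reference rough path of [HW] is $(X,\mathbb X)=(X_0,\mathbb X_0)$.

Fix $t$ and suppress it. A function $f\in C^\alpha(\mathbb T)$ is *controlled by $X$*, with derivative $f'\in C^\alpha([0,1];\mathbb R^{n\times n})$, if

$$R(x,y)=\delta f(x,y)-f'(x)\,\delta X(x,y)$$

satisfies $|R|_{2\alpha}:=\sup_{x\ne y}|R(x,y)|/|x-y|^{2\alpha}<\infty$. Put $|f|_X=\|f\|_\alpha+\|f'\|_\alpha+|R|_{2\alpha}$. The rough product $N_X(f)$ is defined by

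$$\langle N_X(f),\varphi\rangle=\lim\sum_i\varphi(x_i)\,\Xi(x_i,x_{i+1}),\qquad\Xi(x,y)=g(f(x))\,\delta f(x,y)+H(x)\,\mathbb X(x,y),$$

where $H(x)M=Dg(f(x)):\big(f'(x)Mf'(x)^{\mathsf T}\big)$.

Chen's relation reads $\mathbb X(x,z)-\mathbb X(x,y)-\mathbb X(y,z)=\delta X(x,y)\otimes\delta X(y,z)$. With Taylor's formula, it shows that $\Xi(x,z)-\Xi(x,y)-\Xi(y,z)$ equals

$$Dg(f(x)):\big[f'(x)\delta X(x,y)\otimes f'(x)\delta X(y,z)-\delta f(x,y)\otimes\delta f(y,z)\big]-\delta H(x,y)\,\mathbb X(y,z)$$

up to $O(\|f\|_\alpha^3|z-x|^{3\alpha})$. So the sewing lemma applies to $\Xi$ with $M=C(1+|f|_X^2)$, where $C$ depends only on bounds for $\|f\|_\alpha$ and the rough path. It applies likewise to $\varphi(x)\Xi(x,y)$.

The function $\Phi$ associated with $\Xi$, normalised by $\Phi(0)=0$, is $\alpha$-Hölder, and $N_X(f)=\Phi(1)+\partial(\Phi(x)-x\Phi(1))$. By (2),

$$\|N_X(f)\|_{\mathcal B}\le C(1+|f|_X^2). \tag{17}$$

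A **weak solution in the sense of [HW]** is an adapted process $u$ with paths in $\mathcal C^\alpha_T$ and the following properties. Almost surely, $u(t)$ is controlled by $X(t)$ for every $t>0$, and $|u(t)|_{X(t)}\in L^2(0,T)$. For every smooth periodic $\varphi$,

$$\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\big(\langle u,\partial^2\varphi\rangle+\langle N_X(u),\varphi\rangle\big)ds+\int_0^t\langle\varphi,\theta(u)\,dW\rangle.$$

By (17), $N_X(u)\in L^1(0,T;\mathcal B)$. Variation of constants in each Fourier mode shows that the last identity is equivalent to the mild form

$$u=U+IN_X(u)+Z^{\theta(u)}.$$

### Two lemmas

**Lemma 6.** *If $f$ is controlled by $X(t)$ and $N(f)$ exists, then $N(f)=N_X(f)$.*

*Proof.* Let $\varphi$ be supported in a compact interval $J\subset(0,1)$. Extend $f$ and $X$ periodically. Then $|R(x,y)|\le C|x-y|^{2\alpha}$ for all $x\in J$ and $y\in\mathbb R$. With $f_r=P_rf$, and with $P_r$ acting on the line,

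$$\delta f_r(x,y)-f'(x)\,\delta X_r(x,y)=[P_rR(x,\cdot)](y)-[P_rR(x,\cdot)](x).$$

If $|x-y|\ge\sqrt r$, both terms on the right are $O(|x-y|^{2\alpha})$. Otherwise, the derivative of $P_rR(x,\cdot)$ is $O(r^{\alpha-1/2})$ between $x$ and $y$, so their difference is again $O(|x-y|^{2\alpha})$.

Thus $f_r$ is controlled by $X_r$ on $J$, with derivative $f'$, uniformly in $r\in[0,1]$. By the sewing lemma, the corresponding Riemann sums converge uniformly in $r$. Each sum is continuous in $r$, so the limit is too. For $r>0$ the limit is $\int\varphi\,g(f_r)\partial f_r\,dx$, because $\mathbb X_r(x,y)=O(|x-y|^2)$. Letting $r\to0$ gives $\langle N(f),\varphi\rangle=\langle N_X(f),\varphi\rangle$.

So $N(f)-N_X(f)\in\mathcal B$ is supported at the point $0$. A nonzero distribution $F$ supported at a point has $\|P_rF\|_\infty\gtrsim r^{-1/2}$ for small $r$, and so is not in $\mathcal B$. Hence the difference vanishes. ∎

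The next lemma is a qualitative form of the step corrected in [HWe]. As in [HMW, Lemma 3.6], we freeze the coefficient at earlier times to keep the integrands adapted. We need the lemma only as a regularity statement about the solution already constructed.

**Lemma 7.** *Let $\sigma\in\mathcal A$ have paths in $\mathcal C^\alpha_T$, with $\sigma(0)$ deterministic. Put*

$$R(t;x,y)=\delta Z^\sigma(t;x,y)-\sigma(t,x)\,\delta X(t;x,y).$$

*Then $\sup_{t\le T}|R(t)|_{2\alpha}<\infty$ almost surely.*

*Proof.* By stopping $\sigma$, we may assume that $\|\sigma\|_{\mathcal C^\alpha_T}$ is bounded by a constant. Fix $t$ and $x<y$. Put

$$h=y-x,\qquad\ell_j=2^jh,\qquad t_j=(t-\ell_j^2)^+\quad(j\ge0),\qquad t_{-1}=t,$$

and $k_s(z)=G_s(y-z)-G_s(x-z)$. Then $R(t;x,y)$ is the sum over $j\ge0$ of

$$\int_{t_j}^{t_{j-1}}\!\!\int k_{t-s}(z)\,[\sigma(s,z)-\sigma(t_j,x)]\,W(ds,dz)+[\sigma(t_j,x)-\sigma(t,x)]\int_{t_j}^{t_{j-1}}\!\!\int k_{t-s}(z)\,W(ds,dz).$$

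Both integrands are adapted, and the factor outside the second integral is $O(\ell_j^\alpha)$. For $h,\sqrt s\le\ell$, the Gaussian bounds on $G_s$ and $\partial G_s$ give

$$\int_{\mathbb T}k_s(z)^2\big(\ell+\operatorname{dist}(z,x)\big)^{2\alpha}dz\lesssim\ell^{2\alpha}s^{-1/2}\min(1,h^2/s).$$

By BDG, the $j$th summand has $L^q$ norm $O(h\,\ell_j^{\alpha-1/2})$, for every $q<\infty$. Summing over $j$,

$$\|R(t;x,y)\|_{L^q(\Omega)}\lesssim h^{1/2+\alpha}.$$

Consider the dyadic intervals $[x,y]$ of length $2^{-m}$ and the times $t\in2^{-4m}\mathbb Z\cap[0,T]$. The probability that $|R(t;x,y)|>2^{-2\alpha m}$ for one of them is $O(2^{5m-mq(1/2-\alpha)})$. This is summable for large $q$. Moreover, $R$ is almost surely $\alpha/2$-Hölder in time, uniformly in $x,y$. By Borel–Cantelli, there is therefore a finite random $C$ such that $|R(t;x,y)|\le C|y-x|^{2\alpha}$ for all dyadic intervals and all $t$.

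Finally, split any interval $[x,y]$ with dyadic endpoints into dyadic intervals $[x_i,x_{i+1}]$, with at most two of each length. Then

$$R(t;x,y)=\sum_iR(t;x_i,x_{i+1})+\sum_i[\sigma(t,x_i)-\sigma(t,x)]\,\delta X(t;x_i,x_{i+1}).$$

Both sums are $O(|y-x|^{2\alpha})$, uniformly in $t$. Continuity extends the bound to all $x<y$. The case $x>y$ follows from $R(t;x,y)+R(t;y,x)=\delta\sigma(t;x,y)\,\delta X(t;x,y)$. ∎

### Conclusion

Let $u$ be the solution from (a), and $\sigma=\theta(u)$. By Lemma 7 and (8), almost surely $u(t)$ is controlled by $X(t)$ for every $t>0$. Its derivative is $\theta(u(t))$, and $|u(t)|_{X(t)}=O(t^{(\alpha-1)/2})$, which is square integrable. By Lemma 6, $N_X(u)=N(u)$ at almost every time. So $u$ is a solution in the sense of [HW].

Conversely, let $\bar u$ be any solution in that sense, with any derivative process, and let $\bar\sigma=\theta(\bar u)$. By (17) and Lemma 6, $\bar u$ is a $Z^{\bar\sigma}$-solution with $F=N_X(\bar u)$. Proposition 3 gives $\bar u=u^{\bar\sigma}$. Hence $e(\bar\sigma)=0$, and $\bar u=u$ by (a). This proves (b). ∎

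## 7. Mollified noise: proof of (c)

Let $J_\varepsilon$ be convolution with $\eta_\varepsilon$ on $\mathbb T$, and put

$$Z^\sigma_\varepsilon(t)=\int_0^tP_{t-s}\,\sigma(s)\,J_\varepsilon\,dW(s).$$

*Step 1: Proposition 4 holds for $Z_\varepsilon^\sigma$, uniformly in $\varepsilon$.* Since $J_\varepsilon$ is a contraction on $L^2$, all our bounds on stochastic integrals are unchanged. The only difference is that the Itô correction (13) no longer vanishes. Let $\kappa_\varepsilon$ be the periodisation of $\eta_\varepsilon*\eta_\varepsilon$. After antisymmetrising in $(y,z)$, the correction is

$$c_r^\sigma(t,x)=\frac12\int_0^t\!\iint B_{t+r-s}(x-y,x-z)\,\kappa_\varepsilon(y-z)\sum_l\sigma_l(s,y)\wedge\sigma_l(s,z)\,dy\,dz\,ds,$$

where $B_\rho(y,z)=\partial^2G_\rho(y)\,\partial G_\rho(z)-\partial^2G_\rho(z)\,\partial G_\rho(y)$. We have

$$\iint|B_\rho(y,z)|\,\kappa_\varepsilon(y-z)\,dy\,dz\lesssim m_\varepsilon(\rho):=\min\big(\varepsilon^{-1}\rho^{-3/2},\ \varepsilon\rho^{-5/2}\big).$$

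The first bound uses $\kappa_\varepsilon\lesssim\varepsilon^{-1}$ and $\|\partial^jG_\rho\|_{L^1}\lesssim\rho^{-j/2}$. For the second, note that $B_\rho$ vanishes on the diagonal. The Cauchy–Schwarz inequality and $\|\partial^jG_\rho\|_{L^2}\lesssim\rho^{-1/4-j/2}$ then give $\int|B_\rho(y,y+h)|\,dy\lesssim|h|\rho^{-5/2}$.

Put $\mu_\varepsilon(r)=\int_r^\infty m_\varepsilon(\rho)\,d\rho$. Since $m_\varepsilon(\rho)\le\rho^{-2}$, for $r\le1$ we have

$$\mu_\varepsilon(r)\le r^{-1}\le r^{a-3/2},\qquad\text{and also}\qquad\int_0^\infty\mu_\varepsilon(r)\,dr=\int_0^\infty\rho\,m_\varepsilon(\rho)\,d\rho=4. \tag{18}$$

By Young's inequality,

$$\|c_r^\sigma-c_r^{\bar\sigma}\|_{*,L^2}\lesssim\mu_\varepsilon(r)\,\|\sigma-\bar\sigma\|_{*,L^\infty}.$$

Thus $\Delta_r-(c_r^\sigma-c_r^{\bar\sigma})$ satisfies (15), and hence (16). The correction itself is integrable in $r$ by (18). This proves the claim.

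Section 5 now applies word for word. It gives a unique solution $u_\varepsilon$, and it gives Lemma 5 with constants independent of $\varepsilon$. Write $e_\varepsilon$ for the corresponding version of $e$.

For $f\in H^1$, (2) shows that $N(f)$ is the ordinary product $g(f)\partial f$. The operator $\sigma J_\varepsilon$ is Hilbert–Schmidt on $L^2$, so Itô's isometry gives $Z_\varepsilon^\sigma\in L^2(0,T;H^1)$. By (8), $u_\varepsilon$ lies in this space too. It is therefore the classical mild solution.

*Step 2: for fixed $\sigma\in\mathcal A$, $d_T(Z_\varepsilon^\sigma,Z^\sigma)\to0$ in $L^p(\Omega)$.* Since $J_\varepsilon\to1$ strongly, Itô's isometry and dominated convergence give $Z^\sigma_\varepsilon(t,x)\to Z^\sigma(t,x)$ in $L^2(\Omega)$ at each point. By (12), the family is bounded in $L^q(\Omega;\mathcal C_T^b)$ for $a<b<1/2$ and all $q<\infty$. It therefore converges in $L^q(\Omega;\mathcal C_T^a)$ for all $q<\infty$.

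Take $\tau=T$. The field $\sigma$ is bounded with uniformly continuous paths, and $\sigma_l\wedge\sigma_l=0$. Hence $\|c_r^\sigma\|_{*,L^2}\le o(1)\,\mu_\varepsilon(r)$, where $o(1)\to0$ as $\varepsilon\to0$, uniformly in $r$. It follows that $E_r=Q_r(Z^\sigma_\varepsilon)-c_r^\sigma-Q_r(Z^\sigma)$ satisfies

$$\|E_r\|_{*,H^{-1}}\lesssim r^{a/2-1},\qquad\|E_r\|_{*,L^2}\le o(1)\,r^{a-3/2}.$$

Interpolate as in (16), integrate in $r$, and use (18). This gives $\|A(Z_\varepsilon^\sigma,Z^\sigma)\|_*\to0$.

*Step 3: convergence.* Take $\sigma=\theta(u)$. By Step 2 and (9), $S(Z^\sigma_\varepsilon)\to S(Z^\sigma)=u$ in probability in $\mathcal C^\alpha_T$. Hence $e_\varepsilon(\sigma)\to0$. Since $e_\varepsilon(\theta(u_\varepsilon))=0$, Lemma 5 gives $u_\varepsilon-S(Z^\sigma_\varepsilon)\to0$ in probability in $\mathcal C^\alpha_T$. This proves (c). ∎
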